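\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\hbar}
\newcommand{\la}{\lambda}
\newcommand{\pa}{\partial}
\newcommand{\al}{\alpha}
\newcommand{\om}{\omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\cO}{{\cal O}}
\newcommand{\cV}{{\cal V}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Res}{{\rm Res}_z\,}
\newcommand{\Zhu}{{\rm Zhu}}
\newcommand{\hot}{\,\widehat\otimes\,}
\newcommand{\stat}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}
\newcommand{\pf}{\noindent{\it Proof.} }

\begin{document}

\begin{center}
{\bf A FEDOSOV-TYPE UNIVERSAL DEFORMATION FORMULA\\ FOR VERTEX ALGEBRAS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Every skew-symmetric solution of the classical Yang--Baxter equation in a Lie
conformal algebra is shown to have a Universal Deformation Formula (UDF). The
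formula is given by an explicit recursion and deforms any vertex algebra on
which the conformal algebra acts. Thus all local Poisson brackets defined by
such solutions can be quantized, although general Poisson vertex algebras
cannot. For a non-degenerate $r$-matrix all UDF's are classified, even when
$r$ has no local inverse. A closed operator product is found for the
two-dimensional Borel algebra. For constant $r$, passing to the Zhu algebra
recovers the $*$-product of Dolgushev, Isaev, Lyakhovich and Sharapov.
\end{abstract}

\section{Introduction}

Dolgushev, Isaev, Lyakhovich and Sharapov \cite{DILS} carried Fedosov's method
\cite{Fed} over to the possibly irregular brackets
\begin{equation}\label{rb0}
\{a,b\}=r^{ij}(X_ia)(X_jb),
\end{equation}
where the derivations $X_i$ represent a Lie algebra $\g$ and the constant skew
matrix $r$ solves the classical Yang--Baxter equation (CYBE). They obtained a
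recursion for Drinfeld's UDF \cite{Dr} and classified the resulting products.
The associative theory has since been developed further by Fedosov's method
\cite{ESW} and by formality theorems \cite{Cal,Hal}.

For local brackets of fields, a quantization is a vertex algebra \cite{Li},
and there is no general existence theorem. Khan \cite{Khan} has disproved the
chiral analogue \cite{Tam} of Kontsevich's theorem \cite{Kon} by a polynomial
bracket that cannot be quantized at order $\h^4$. Even for affine symplectic
varieties, the theory of Butson and Nair \cite{BN} involves an obstruction
class at each order. In this paper we prove that brackets of Yang--Baxter type
are never obstructed. The product of \cite{DILS} turns out to be a quotient of
the structure we construct.

We use the standard theory of vertex and conformal algebras \cite{Kac}. Let $L$
be a Lie conformal algebra, free over $\C[\pa]$ with basis $e_1,\dots,e_n$.
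Write $[e_i{}_\la e_j]=C_{ij}^k(\la,-\la-\pa)e_k$. In a conformal module, $e_i$
acts by operators $X_i(\la)=\sum_m\la^mX_{i,m}/m!$, polynomial in $\la$ on each
vector, with
$$
[X_i(\la),X_j(\mu)]=C_{ij}^k(\la,\mu)X_k(\la+\mu).
$$
The modes $X_\al$, $\al=(i,m)$, $m\ge0$, form a basis of a Lie algebra $L_+$.
An {\it $L$-algebra} is a vertex algebra $(V,Y,1,T)$ that is a conformal
$L$-module, with $\pa$ acting as $T$, such that for $x\in L$
\begin{equation}\label{der}
x_\la Y(a,z)b=e^{\la z}Y(x_\la a,z)b+Y(a,z)x_\la b .
\end{equation}
Operators obeying (\ref{der}) and $x_\la T=(T+\la)x_\la$ are called conformal
derivations.

A commutative vertex algebra is a differential algebra, with
$Y(a,z)b=(e^{zT}a)b$. On a commutative $L$-algebra, a polynomial matrix
$r^{ij}(\la)=-r^{ji}(-\la)$ defines the bracket
\begin{equation}\label{rb}
\{a_\la b\}=r^{ij}(\nu)\,(X_i(-\nu)a)\,(X_j(\nu)b)\big|_{\nu=\la+T},
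\end{equation}
where the powers of $T$ act on the factor containing $a$. We call $r$ an
{\it $r$-matrix} if it solves the conformal CYBE \cite{Lib,HB},
\begin{equation}\label{cybe}
r^{bj}(\la_2)r^{ck}(\la_3)C^a_{jk}(\la_2,\la_3)+{\rm cycle}=0,
\qquad \la_1+\la_2+\la_3=0 .
\end{equation}
The cycle runs over $(a,\la_1),(b,\la_2),(c,\la_3)$. Invariantly, $r$ is the
tensor $r^{ij}(\pa)e_i\otimes e_j$ modulo total derivatives.

The simplest case is the current algebra $L={\rm Cur}\,\g$, with constant
$C_{ij}^k$ and $r$. If $\g$ acts on a commutative algebra $A$, smooth or not,
then $L$ acts on its jet algebra ${\cal J}A$ by
$X_i(\la)T^ma=(T+\la)^mX_ia$. On $A\subset{\cal J}A$ the bracket (\ref{rb})
reduces to (\ref{rb0}). In general $r$ is a matrix differential operator.

For a word $I=\al_1\cdots\al_k$ put $|I|=k$ and
$X_I=X_{\al_1}\cdots X_{\al_k}$. Only finitely many words of a given length act
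non-trivially on a given vector of a conformal module. Consider
\begin{equation}\label{udf}
Y_F(a,z)b=\sum_{I,J}F^{IJ}(z)\,Y(X_Ia,z)X_Jb,\qquad F^{IJ}\in\C((z))[[\h]],
\end{equation}
where $Y_F\equiv Y$ modulo $\h$, and words of bounded length occur at each order
in $\h$. We call $F$ a {\it UDF quantizing $r$} if:

\smallskip
\noindent i) for every $L$-algebra $V$, the structure
$V_F=(V[[\h]],Y_F,1,T)$ is a vertex algebra modulo each $\h^N$;

\noindent ii) for commutative $V$, its $\la$-bracket is $\h\{a_\la b\}$ modulo
$\h^2$.
\smallskip

Our main result is that {\it every $r$-matrix of $L$ is quantized by a UDF}.

We may assume that $r$ is {\it non-degenerate}, meaning
$\det r(\la)\not\equiv0$. Indeed, let $L'$ be the saturation in $L$ of the
submodule generated by
\begin{equation}\label{s}
s^i=r^{ik}(-\pa)e_k .
\end{equation}
It is a direct summand, so we can take $e_1,\dots,e_{n'}$ to be a basis of $L'$.
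Then $r$ is supported on a non-degenerate $n'\times n'$ block. For $a>n'$ and
$b,c\le n'$ only the first term of (\ref{cybe}) survives, and it gives
$C^a_{jk}=0$ for $j,k\le n'$. Hence $L'$ is a subalgebra and can replace $L$.

For constant $r$ this reduction produces a 2-cocycle $r^{-1}$ and a central
extension, on which both \cite{Dr} and \cite{DILS} rest. Here $r^{-1}$ is only
rational in $\la$, and $L$ need not have such an extension. The observation that
removes this difficulty is that the poles of a rational cocycle never meet the
commutators of $L$ (Lemma 1). The remaining steps of the construction follow the
scheme of \cite{Fed,DILS}.

The closest earlier results in the chiral setting are the following. For
abelian $L$ our formula is Wick's theorem, or the bicharacter construction
\cite{Bor}. Castellan \cite{Cas} chiralized the Moyal and Gutt products, which
covers constant and linear brackets. Affine $W$-algebras are treated by
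sigma-model methods in \cite{GWB}. The twists of \cite{EK,JKLT} produce quantum
vertex algebras, in which locality is deformed, whereas our algebras are local.
Fang and Ikeda \cite{FI} deform the coproduct of a fixed vertex algebra. We know
of no earlier UDF for a general non-abelian conformal $r$-matrix.

Section 2 contains the construction and Section 3 the classification. Section 4
gives a closed formula for the Borel algebra. In Section 5 we recover the
$*$-product of \cite{DILS}, and Section 6 concludes.

\section{Construction of the operator product}

Put $K=\C[[\h]]$ and $R=\C[\pa][[\h]]$. A series in $\h$ is called polynomial
if all its coefficients are. Algebraic constructions over $K$ are made modulo
$\h^N$ and followed by the inverse limit. We allow a {\it formal $r$-matrix},
that is, a skew polynomial solution $r=r_0+\h r_1+\cdots$ of (\ref{cybe}) with
$r_0$ non-degenerate.

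Let $\om=-r^{-1}$, a matrix over $\C(\la)[[\h]]$, and set
$$
\om_\la(p(\pa)e_i,q(\pa)e_j)=p(-\la)q(\la)\om_{ij}(\la).
$$
The elements (\ref{s}) satisfy
\begin{equation}\label{dual}
\om_\la(e_i,s^j)=\delta_i^j,\qquad \om_\la(s^i,s^j)=r^{ij}(\la).
\end{equation}
So they are a basis of the $R$-module $S$ of all $s\in L[[\h]]$ for which every
$\om_\la(e_i,s)$ is polynomial. Contracting (\ref{cybe}) with three copies of
$\om$ shows that it is equivalent to
\begin{equation}\label{coc1}
\om_{il}(\la_1)C^l_{jk}(\la_2,\la_3)+{\rm cycle}=0 .
\end{equation}
Invariantly, this reads
\begin{equation}\label{coc}
\om_\la(x,[x'{}_\mu x''])-\om_\mu(x',[x_\la x''])
=\om_{\la+\mu}([x_\la x'],x'').
\end{equation}

\stat{Lemma 1}{All coefficients of $[x_\la x']$, $x,x'\in L$, belong to $S$.
In particular, $S$ is an ideal.}

\pf Fix an order in $\h$. The three terms of (\ref{coc1}) are rational functions
on the plane $\la_1+\la_2+\la_3=0$. The first has poles only on lines
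$\la_1={\rm const}$. The other two have poles only on lines
$\la_2={\rm const}$ or $\la_3={\rm const}$. These families have no line in
common, so the first term is a polynomial. That term is
$\om_{\la_1}(e_i,[e_j{}_{\la_2}e_k])$. q.e.d.
\medskip

We can therefore extend $S$ centrally and let all of $L$ act on the extension.
Let $\hat S=y(S)\oplus K$, where $y(S)$ is a copy of $S$, $Ty(s)=y(\pa s)$, and
$T$ and $L$ annihilate $K$. Define
\begin{equation}\label{ext}
x_\la y(s)=y([x_\la s])+\om_\la(x,s),\qquad
[y(s)_\la y(t)]=\h\,s_\la y(t).
\end{equation}
The first formula is a module structure by (\ref{coc}). Since $S$ is an ideal,
the module identity also gives the Jacobi identity for the second formula, and
shows that $L$ acts by derivations of it. Skew-symmetry follows from that of
$\om$.

Let $W$ be the enveloping vertex algebra of $\hat S$, with $1\in K$ identified
with the vacuum. It embeds in the corresponding algebra for $L\ltimes\hat S$ and
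is stable there under $L_+$. Hence $W$ is an $L$-algebra. Moreover
\begin{equation}\label{mom}
[y(s)_\la w]=\h\,s_\la w,\qquad w\in W,
\end{equation}
because both sides are conformal derivations that agree on the generators.

Put $y^i=y(s^i)$ and $y^{i,m}=y^i_{(-m-1)}$. These creation modes span a Lie
algebra without central term, and $W$ is its enveloping algebra. Symmetrization
identifies $W$ with the polynomials in commuting variables $y^\al$. Assign
$\deg y^\al=1$ and $\deg\h=2$. Let $W^p$ consist of the elements of degree at
least $p$, and let $\pi:W\to K$ be the constant term in $y$. With
$\pa_\al=\pa/\pa y^\al$ we have
\begin{equation}\label{W}
\begin{array}{c}
Y(W^p,z)W^q\subset W^{p+q}((z)),\qquad TW^p\subset W^p,\qquad \pi T=0,\\[2mm]
X_\al=\pa_\al+M_\al,\qquad M_\al W^p\subset W^p,\qquad M_\al1=0 .
\end{array}
\end{equation}

To check this, note that a commutator of two modes is $\h$ times a combination
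of modes and constants. By reordering, any product of $l$ modes applied to the
vacuum therefore lies in $W^l$. The field of a monomial of degree $l$ in $y$ is a
normally ordered product of $l$ generating fields, which gives the first
inclusion. The operator $T$ is a derivation preserving the span of the creation
modes, and $\pi$ is the augmentation. This gives the two statements about $T$.
Finally, by (\ref{dual}) and (\ref{ext}), $[X_\al,y^\beta]$ is $\delta_\al^\beta$
plus a combination of modes. The Leibniz rule gives the second line.

From now on $W$ is completed in the degree. Its elements are series whose
homogeneous components are polynomials. For an $L$-algebra $V$, let
$\cV=V\hot W$ be completed likewise, with filtration $\cV^p$ and projection
$\pi:\cV\to V[[\h]]$. Each $\cV/\cV^p$ is a vertex algebra. The diagonal action
of $L$ is by conformal derivations, with modes
$$
D_\al=X_\al\otimes1+1\otimes(\pa_\al+M_\al).
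$$
For given $a$ and $p$, almost all $D_\al a$ lie in $\cV^p$. By (\ref{der}), the
common kernel $\cV_D$ of the $D_\al$ is a vertex subalgebra.

Introduce the following operators on symbols:
$$
h_\al w=\int_0^1y^\al w(ty)\,dt,\qquad {\cal M}=\sum_\al h_\al M_\al .
$$
Both raise the degree. Define $w^I\in W^{|I|}$ recursively by
\begin{equation}\label{rec}
w^\emptyset=1,\qquad w^{\al I}=-\sum_{k\ge0}(-{\cal M})^k\,h_\al w^I .
\end{equation}

\stat{Theorem 1}{The projection $\pi:\cV_D\to V[[\h]]$ is bijective. Its inverse
is $\sigma(a)=\sum_IX_Ia\otimes w^I$.}

\pf For $b\in\cV$ we have $\sum h_\al\pa_\al b=b-\pi b$. Hence the conditions
$\pi b=a$ and $\sum h_\al D_\al b=0$ are together equivalent to
$$
b=a-\sum_\al(X_\al\otimes h_\al)b-(1\otimes{\cal M})b .
$$
The operators on the right raise the degree, so there is exactly one solution.
By (\ref{rec}) it is $b=\sigma(a)$.

It remains to show that $\rho_\al=D_\al b$ vanishes. The $D_\al$ represent $L_+$,
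so
$$
D_\al\rho_\beta-D_\beta\rho_\al=c_{\al\beta}^\gamma\rho_\gamma
$$
with constants $c_{\al\beta}^\gamma$. Suppose that $\rho\ne0$, and let
$\rho^{(p)}$ be its lowest homogeneous component. This is a finite family of
polynomials. In degree $p-1$ the last equation gives
$\pa_\al\rho^{(p)}_\beta=\pa_\beta\rho^{(p)}_\al$. The Poincar\'e lemma then yields
$\rho^{(p)}_\al=\pa_\al\sum_\beta h_\beta\rho^{(p)}_\beta=0$, a contradiction.
q.e.d.

\stat{Theorem 2}{The operator product
$Y_F(a,z)b=\pi\big(Y(\sigma a,z)\sigma b\big)$, with coefficients
\begin{equation}\label{F}
F^{IJ}(z)=\pi\big(Y(w^I,z)w^J\big),
\end{equation}
is a UDF quantizing $r_0$. Words with $|I|+|J|\le2k$ suffice at order $\h^k$.
Consequently every $r$-matrix, degenerate or not, is quantized by a UDF.}

\pf The map $\pi$ commutes with $T$, preserves the vacuum, and sends
$\cV^{2N-1}$ into $\h^NV[[\h]]$. With (\ref{W}) this gives the bound on word
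lengths. With Theorem 1 it gives $\cV_D\cap\cV^{2N}\subset\h^N\cV_D$. Therefore
$V_F/\h^N\cong\cV_D/\h^N\cV_D$ is a quotient of the vertex algebra
$\cV_D/(\cV_D\cap\cV^{2N})$. This proves i).

For non-empty $I$ we have $\pi w^I=0$. As $\pi T=0$, it follows that
$F^{I\emptyset}=F^{\emptyset I}=0$. So only $|I|=|J|=1$ contributes at order
$\h$, and there $w^\al\equiv-y^\al$ modulo $W^2$. By (\ref{dual}) and
(\ref{ext}),
$$
\pi(Y(y^i,z)y^j)=\h\,r^{ij}(-\pa_z)z^{-1}.
$$
Translation covariance then gives
\begin{equation}\label{F1}
F^{(i,m)(j,l)}(z)=\h\,\frac{\pa_z^m(-\pa_z)^l}{m!\,l!}\,
r_0^{ij}(-\pa_z)\,z^{-1}+O(\h^2).
\end{equation}
For commutative $V$, insert this in $[a_\la b]=\Res e^{\la z}Y_F(a,z)b$.
Integration by parts replaces $-\pa_z$ by $\la+T$, with $T$ acting on the factor
containing $a$. The result is (\ref{rb}), which proves ii). The degenerate case
was reduced to this one in Section 1. q.e.d.
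\medskip

We denote this UDF by $F[r]$.

\medskip\noindent{\it Remark 1.} In particular (\ref{rb}) is a Poisson vertex
bracket. Neither regularity of the bracket nor smoothness or finite generation
of $V$ was used. Thus the jet algebra of every bracket (\ref{rb0}) has a chiral
quantization.

\medskip\noindent{\it Remark 2.} One may view $\sigma(a)$ as a singular vector
and (\ref{F}) as the vacuum expectation of two intertwiners. Associative
products of this type appear in \cite{EV,AL}.

\section{Two classification theorems}

Two UDF's $F$ and $F'$ are {\it equivalent} if some operator
$B=1+\h B_1+\cdots$ is an isomorphism $V_F\to V_{F'}$ for every $L$-algebra $V$.
Here each $B_k$ is a possibly infinite combination of words $X_I$ of bounded
length, with coefficients independent of $V$. Throughout this section $r_0$ is
non-degenerate.

\stat{Theorem 3}{Every UDF quantizing $r_0$ is equivalent to $F[r]$ for some
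formal $r$-matrix $r\equiv r_0$ modulo $\h$.}

The idea is to apply the given UDF to functions on the formal group of $L_+$, and
to recover (\ref{ext}) from a quantum momentum map. For the associative
prototype of such maps see \cite{Xu}. We prepare the proof in three steps.

\medskip\noindent{\it The algebra $\cO$.} Let $\cO$ consist of the linear forms
on $U(L_+)$ that vanish on almost all words of each length. Multiply them using
the coproduct of $U(L_+)$. Let $\cO^p$ consist of the forms vanishing on words of
length less than $p$. For $g\in U(L_+)$ put
$$
(X_\al\phi)(g)=\phi(gX_\al),\qquad(\bar X_\al\phi)(g)=-\phi(X_\al g),\qquad
(T\phi)(g)=\phi(\theta g),
$$
where $\theta$ is the derivation $X_{i,m}\mapsto mX_{i,m-1}$. Then $X$ and $\bar X$
are commuting actions of $L$ by continuous conformal derivations. In completed
algebras this term means that the modes, applied to any element, tend to zero.
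The functional $\ve(\phi)=\phi(1)$ is multiplicative, and $\ve T=0$.

Let $P=\bigoplus P_p=\C[y^\al]$ be the uncompleted algebra $W$ at $\h=0$. It is a
commutative $L$-algebra. The map $j:P\to\cO$, $j(w)(g)=\pi(gw)$, is
multiplicative and commutes with $T$ and $X_\al$. If $w\in P_p$, then (\ref{W})
gives $j(w)\in\cO^p$ and
$$
j(w)(X_{\al_1}\cdots X_{\al_p})=\pa_{\al_1}\cdots\pa_{\al_p}w .
$$
Any element of $\cO^p$ is symmetric on words of length $p$. Hence $j$ identifies
$\cO$ with the completion $\prod P_p$. Write $u^\al=j(y^\al)$ and $u^i=u^{i,0}$.
In these coordinates the leading terms of $X_\al$ and $\bar X_\al$ are $\pa_\al$
and $-\pa_\al$.

\medskip\noindent{\it The algebra $\cO_F$.} Let $F$ be any UDF quantizing $r_0$.
The product of $P_F$ extends by continuity to $\cO_F=\cO[[\h]]$. Indeed, work
modulo $\h^N$, let $d\ge1$ bound $|I|+|J|$ there, and put
${\cal I}^p=\sum_k\h^k\cO^{p-kd}$. These spaces are $T$-stable, and products of
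${\cal I}^p$ with ${\cal I}^q$ lie in ${\cal I}^{p+q}$. So $\cO_F$ is an inverse
limit of vertex algebras. Since $\bar X$ commutes with $X$, it acts on $\cO_F$ by
conformal derivations.

For an $L$-algebra $V$ define $\sigma_0:V\to V\hot\cO$ by $\sigma_0(a)(g)=ga$.
This is the unique element with $\ve\sigma_0(a)=a$ that is killed by all
$X_\al\otimes1+1\otimes\bar X_\al$. Such elements form a subalgebra, and $\ve$ is
a homomorphism for the undeformed products. Hence so is $\sigma_0$. Also
$\sigma_0X_\al=(1\otimes X_\al)\sigma_0$. By (\ref{udf}), $\sigma_0$ therefore
identifies $V_F$ with the invariant subalgebra of $V\hot\cO_F$. Comparing with
Theorem 1, we obtain the following criterion.

\medskip\noindent(E) {\it Let $W$ be built from $r$. Let $\Phi:W\to\cO_F$ be a
continuous homomorphism with $\Phi X_\al=\bar X_\al\Phi$ and $\ve\Phi\equiv\pi$
modulo $\h$. Then $B=\sum_I\ve\Phi(w^I)X_I$ is an equivalence from $F[r]$ to $F$.}
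\medskip

Indeed, $B=(1\otimes\ve\Phi)\sigma$ is a homomorphism congruent to the identity.
Continuity of $\Phi$ bounds the word lengths at each order.

\stat{Lemma 2}{Every continuous $K$-linear conformal derivation of $\cO_F$ is
uniquely of the form $\bar x_\la+\h^{-1}[w_\la\,\cdot\,]$, with $x\in L[[\h]]$
and $w\in\cO^2[[\h]]$.}

\pf It suffices to prove the classical statement: a continuous conformal
derivation $d_\la$ of both the product and the bracket of $\cO$ is uniquely
$\bar x_\la+\{w_\la\,\cdot\,\}$, with $x\in L$ and $w\in\cO^2$. One then subtracts
these terms, divides by $\h$, and repeats.

Such a derivation is determined by the elements $d_\la u^j$. Their constant terms
are matched by a unique $\bar x_\la$. So suppose that $d_\la u^j\in\cO^p$ with
$p\ge1$, and let $Q^j(\la)\in P_p[\la]$ be the component of degree $p$. Then
$d_\la\cO\subset\cO^p$.

Let $\{\ \}_0$ be the bracket (\ref{rb}) for $r_0$ with $X_k(\xi)$ replaced by
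$\pa_k(\xi)=\sum_m\xi^m\pa_{k,m}/m!$. It is the leading term of the bracket of
$\cO$. Apply $d_\la$ to $\{u^i{}_\mu u^j\}$. In degree $p-1$ we get
\begin{equation}\label{lead}
\{Q^i(\la)_{\la+\mu}u^j\}_0+\{u^i{}_\mu Q^j(\la)\}_0=0 .
\end{equation}

Represent $Q\in P_p$ by its symbol
$$
Q_{k_1\dots k_p}(\xi_1,\dots,\xi_p)=\pa_{k_1}(\xi_1)\cdots\pa_{k_p}(\xi_p)Q .
$$
Symbols are exactly the families of polynomials symmetric in the pairs
$(k_a,\xi_a)$. The operator $T$ multiplies a symbol by $\sum\xi_a$. The symbols
of $\{u^i{}_\mu Q\}_0$ and $\{Q_\mu u^j\}_0$ are, respectively,
\begin{equation}\label{symb}
r_0^{ik}(\mu)Q_{kk_2\dots k_p}(\mu,\xi_2,\dots,\xi_p),\qquad
-r_0^{jk}(\nu)Q_{kk_2\dots k_p}(\nu,\xi_2,\dots,\xi_p),
\end{equation}
where $\nu=-\mu-\xi_2-\cdots-\xi_p$. Define rational functions of independent
variables $\xi_0,\dots,\xi_p$ by
$$
w_{k_0\dots k_p}(\xi_0,\dots,\xi_p)=-(r_0^{-1})_{k_0j}(\xi_0)\,
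Q^j_{k_1\dots k_p}(\la;\xi_1,\dots,\xi_p),\qquad\la=-\sum_{a=0}^p\xi_a .
$$
With $\xi_1=\mu$, equation (\ref{lead}) becomes
$$
r_0^{jk_0}(\xi_0)\,r_0^{ik_1}(\xi_1)\big[w_{k_1k_0k_2\dots}(\xi_1,\xi_0,\xi_2,\dots)
-w_{k_0k_1k_2\dots}(\xi_0,\xi_1,\xi_2,\dots)\big]=0 .
$$
So $w$ is symmetric in all $p+1$ pairs. Its poles lie only on hyperplanes
$\xi_0={\rm const}$. By symmetry they also lie only on hyperplanes
$\xi_1={\rm const}$, so there are none.

Thus $w$ is the symbol of an element of $P_{p+1}$. By (\ref{symb}), this is the
unique element with $\{w_\la u^j\}_0=Q^j(\la)$. Subtracting
$\{w_\la\,\cdot\,\}$ from $d_\la$ raises $p$, and the process converges.
Uniqueness at each step gives uniqueness of the decomposition. q.e.d.

\medskip\noindent{\it Proof of Theorem 3.} Let $\Sigma$ consist of those
$w\in\cO_F$ for which $[w_\la\,\cdot\,]=\h\bar x_\la$ with some
$x=\kappa(w)\in L[[\h]]$. The map $\kappa$ is $R$-linear, with $\pa$ acting on
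$\Sigma$ as $T$.

Lemma 2, applied to $-\h^{-1}[u^i{}_\la\,\cdot\,]$, gives elements
$\tilde y^i\in\Sigma$ with $\tilde y^i\equiv-u^i$ modulo $\cO^2[[\h]]$. Its
uniqueness part gives $\Sigma\cap\cO^2[[\h]]=0$. Hence
$$
\Sigma=K\oplus\bigoplus_iR\,\tilde y^i,\qquad
\ve\big(\bar X_k(\la)\tilde y^j\big)=\delta_k^j .
$$
Define a polynomial matrix $r$ by $\kappa(\tilde y^i)=r^{ik}(-\pa)e_k$. Then
$\ve[\tilde y^i{}_\la\tilde y^j]=\h r^{ij}(\la)$. This shows that $r$ is skew
and that $r\equiv r_0$ modulo $\h$. Define $\om$ and $S$ from $r$ as in
Section 2. Then $\kappa$ maps $\Sigma\cap\ker\ve$ bijectively onto $S$. Denote
the inverse by $\tilde y$.

Commuting $\bar x_\la$ with $[\tilde y(s)_\mu\,\cdot\,]=\h\bar s_\mu$ shows that
$\bar x_\la\tilde y(s)$ has coefficients in $\Sigma$, and that its image under
$\kappa$ is $[x_\la s]$. Its image under $\ve$ is sesquilinear and agrees with
(\ref{dual}) on the bases. Therefore
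\begin{equation}\label{ext2}
\bar x_\la\tilde y(s)=\tilde y([x_\la s])+\om_\la(x,s),\qquad
[\tilde y(s)_\la\tilde y(t)]=\h\,\bar s_\la\tilde y(t).
\end{equation}
Applying $\ve$ to the module identity for $\bar X$ gives (\ref{coc}) for
$x''\in S$. Since $S$ has full rank, sesquilinearity extends this to all $x''$.
So $r$ is a formal $r$-matrix.

By (\ref{ext2}), the assignment $y(s)\mapsto\tilde y(s)$ extends to an
equivariant homomorphism $\Phi:W\to\cO_F$. It is continuous because
$\tilde y(s)\in{\cal I}^1$ modulo each $\h^N$. Modulo $\h$, both $\ve\Phi$ and
$\pi$ are characters killing all $y^\al$, so they agree. Now apply (E). q.e.d.

\stat{Theorem 4}{Let $r\equiv r'\equiv r_0$ modulo $\h$ be formal $r$-matrices,
with cocycles $\om$ and $\om'$. Then $F[r]$ and $F[r']$ are equivalent if and only
if
\begin{equation}\label{cob}
\om'_\la(x,x')=\om_\la(x,x')+\xi([x_\la x'])
\end{equation}
for some $K$-linear $\xi:S\to\h K$ with $\xi\pa=0$. If $\det r_0$ is a non-zero
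constant, the equivalence classes of all UDF's quantizing $r_0$ are in bijection
with $\h H^2(L)[[\h]]$.}

Here $H^2(L)$ is the space of polynomial 2-cocycles modulo coboundaries
\cite{BKV}.

\medskip\pf We first show that for $F=F[r]$ the preceding proof returns $r$
itself. Define a continuous map $\iota:W\to\cO[[\h]]$ by
$\iota(w)(g)=\pi(\check gw)$, where $g\mapsto\check g$ is the antipode. Then
$\iota X_\al=\bar X_\al\iota$ and $\ve\iota=\pi$. By the uniqueness of
$\sigma_0$, it follows that $(1\otimes\iota)\sigma=\sigma_0$.

Take $V=P$ and apply the character $\pi$ to the first factor. This gives a
homomorphism $\Psi=(\pi\otimes1)\sigma:P_F\to W$ with $\iota\Psi=j$. By
(\ref{rec}), $\Psi$ sends $a\in P_p$ to $a(-y)$ modulo $W^{p+1}$, so its image is
dense. Since $j:P_F\to\cO_F$ is a homomorphism, so is $\iota:W\to\cO_F$, and
$\iota$ also has dense image. Now (\ref{mom}) shows that $\iota y(s)\in\Sigma$
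and $\kappa\iota y(s)=s$. Also $\iota y^i\equiv-u^i$ modulo $\cO^2[[\h]]$. Hence
$\tilde y=\iota y$, as claimed.

Suppose that $B$ is an equivalence. It extends to an isomorphism
$\cO_{F[r]}\to\cO_{F[r']}$ commuting with $\bar X$. So it maps $\Sigma$ onto
$\Sigma'$ and preserves $\kappa$. Hence $S=S'$ and
$B\tilde y(s)=\tilde y'(s)+\xi(s)$, where $\xi=\ve B\tilde y$ has the stated
properties. Applying $\bar x_\la$ and using (\ref{ext2}) gives (\ref{cob}) for
$x'\in S$. It follows for all $x'$ by sesquilinearity.

Conversely, assume (\ref{cob}). Then $\om'-\om$ is polynomial, so $S=S'$. By
(\ref{ext}), the assignment $y(s)\mapsto y'(s)+\xi(s)$ defines an equivariant
homomorphism $W\to W'$. It is continuous because $\h K\subset W'^2$. Its
composite with $\iota'$ satisfies (E).

If $\det r_0$ is constant, then $S=L[[\h]]$. Formal $r$-matrices then correspond
to arbitrary series $\om=-r_0^{-1}+\h\om_1+\cdots$ of polynomial cocycles. The
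last assertion follows from (\ref{cob}) and Theorem 3. q.e.d.

\section{A nonabelian example}

Let $L={\rm Cur}\,\mathfrak b$, where $[H,E]=E$, and take $r^{HE}=-r^{EH}=1$.
The algebra $W$ is generated by $\eta=y(H)$ and $\chi=1+y(E)$. The only non-zero
commutators are
$$
[\eta_{(m)},\chi_{(k)}]=\h\chi_{(m+k)} .
$$
By (\ref{mom}), the modes $H_m$ and $E_m$ act on $W$ as $\h^{-1}\eta_{(m)}$ and
$\h^{-1}\chi_{(m)}$.

Call $a\in V$ {\it primary} if $H_ma=E_ma=0$ for $m\ge1$, and write $H,E$ for the
zero modes. All elements of $A\subset{\cal J}A$ are primary. We claim that for
primary $a$ and $b$
\begin{equation}\label{jord}
Y_F(a,z)b=\sum_{k,l\ge0}\frac{(-1)^k}{k!\,l!}\Big(\frac\h z\Big)^{k+l}
Y\big(H^{\langle l\rangle}E^ka,z\big)\,H^{\langle k\rangle}E^lb ,
\end{equation}
where $H^{\langle k\rangle}=H(H+1)\cdots(H+k-1)$. This is the chiral counterpart
of the formula of \cite{CGG}, which was rederived in \cite[Sec.~4]{DILS}.

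To prove it, put
$$
\Gamma(t)=\exp\sum_{m\ge1}\frac{\h^{m-1}t^m}{m}\,\eta_{(-m)},\qquad
\phi_c(t)=\Gamma(t)\chi^c=\sum_kt^k\phi_{k,c} .
$$
Here $\chi^c$ is the binomial series in $\chi-1$. Modulo each $W^p$ everything is
polynomial in $c$, so identities may be checked for positive integers $c$. The
commutation relations give
\begin{equation}\label{gam}
\Gamma(t)^{-1}\chi(z)\Gamma(t)=(1-\h t/z)\,\chi(z).
\end{equation}
It follows that $\phi_{k,c}$ is primary, with $H\phi_{k,c}=c\,\phi_{k,c}$ and
$E\phi_{k,c}=-\phi_{k-1,c+1}$. Since $EH=(H-1)E$, the element
$$
\sum_k\phi_{k,-H}\,E^ka
$$
is killed by all $D_\al$. In this sum $c$ is replaced by the operator $-H$ acting
on $E^ka$. The element projects to $a$, so it equals $\sigma(a)$.

Split $\eta(z)$ into its creation and annihilation parts $\eta_+$ and $\eta_-$.
Then
$$
Y(\phi_c(t),z)=\Gamma_+\,\chi(z)^c\,\Gamma_-,\qquad
\Gamma_\pm=\exp\Big(\h^{-1}\!\int_z^{z+\h t}\eta_\pm(x)\,dx\Big).
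$$
The factor $\Gamma_-$ multiplies $\phi_{c'}(t')$ by $(1+\h t/z)^{c'}$. The
factors $\Gamma_+$ and $\Gamma(t')$ disappear under $\pi$ when they stand on the
left. Using (\ref{gam}) we obtain
$$
\pi\big(Y(\phi_c(t),z)\phi_{c'}(t')\big)=(1+\h t/z)^{c'}(1-\h t'/z)^c .
$$
The coefficient of $t^kt'^l$, with $c$ and $c'$ replaced by $-H$ acting on
$E^ka$ and $E^lb$, gives (\ref{jord}).

By \cite[Sec.~4]{DILS}, a quasi-homogeneous Poisson bivector of non-zero weight
on the plane is the wedge product of two vector fields that either commute or
represent $\mathfrak b$. The jet algebras of all these brackets are therefore
quantized. The operator product of functions is given by (\ref{jord}), or in the
commuting case by Wick's theorem.

For polynomial cocycles of ${\rm Cur}\,\mathfrak b$, equation (\ref{coc1}) says
that $\om_{EE}=0$ and that $\om_{HE}$ is constant. The constant is a coboundary,
and $\om_{HH}$ is an arbitrary odd polynomial. By Theorem 4, the UDF's quantizing
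$r$ are classified by $\h\la\,\C[\la^2][[\h]]$. In the associative theory there is
only one class, since $H^2(\mathfrak b)=0$.

An example with $S\ne L[[\h]]$ is the current algebra of the Heisenberg algebra
$[e_1,e_2]=e_3$, with $r^{13}=-r^{31}=1$ and $r^{22}=\la$. Here
$\om_{22}=-1/\la$, and $S$ is generated by $e_1$, $\pa e_2$ and $e_3$. The form
$\om$ defines no central extension of $L$, but Theorems 1--4 apply.

\section{Reduction to the $*$-product}

Let $L={\rm Cur}\,\g$, and let $r$ be a formal $r$-matrix with constant $r_0$.
Then $S=L[[\h]]$. Put $y_i=y(e_i)$.

We recall the construction of \cite{DILS}. Let ${\cal U}$ be the algebra with
relations
$$
[y_i,y_j]=\h\big(C_{ij}^ky_k+\om_{ij}(0)\big),
$$
completed in the degree. Suppose that $\g$ acts by derivations on an associative
algebra $A$. Consider the elements of $A\hot{\cal U}$ killed by all
$X_i+\h^{-1}[y_i,\cdot\,]$. Taking the constant term of the symmetrized symbol
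identifies them with $A[[\h]]$, and this defines the product $*$. These are
Theorems 1 and 2 and Remark 2 of \cite{DILS}. They are stated there for smooth
functions, but the proofs apply to any $A$. The quantities $\h$, $y_i$, $r_{ij}$
of that paper are our $i\h$, $-y_i$, $-\om_{ij}(0)$.

We use the form of Zhu's algebra \cite{Zhu} that needs no grading \cite{EH}. Put
$$
f=\frac{e^z}{e^z-1},\qquad a_{(g)}b=\Res g(z)Y(a,z)b,\qquad Z=(f-f^2)\,\C[f].
$$
As $f'=f-f^2$, the space $Z$ is spanned by $f',f'',\dots$. For any vertex algebra
$V$, the quotient $\Zhu(V)$ of $V$ by the span of all $a_{(g)}b$, $g\in Z$, is an
associative algebra under $a_{(f)}b$. Denote the projection by $\tau$.

For commutative $V$ this is the quotient by the ideal generated by $TV$. In
particular $\Zhu({\cal J}A)=A$. For $\h$-adic algebras we take the inverse limit
of the Zhu algebras modulo $\h^N$. The zero modes $X_{i,0}$ are derivations of an
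$L$-algebra $V$, so $\g$ acts on $\Zhu(V)$.

\stat{Theorem 5}{For every $L$-algebra $V$ there is an isomorphism
$\Zhu(V_{F[r]})\cong(\Zhu(V)[[\h]],*)$ that is the identity modulo $\h$. In
particular, the $*$-product of \cite{DILS} on $A$ is the Zhu algebra of the
deformed jet algebra $({\cal J}A)_{F[r]}$.}

\pf For $g\in\C[f]$, let $g(0)$ and $g(1)$ denote its values at $f=0$ and $f=1$.
Then $\Res g=g(1)-g(0)$. The annihilator of $Z$ in $\C((z))$ under the residue
pairing is $\C[f]$. Indeed, $\C((z))=\C[f]\oplus z\C[[z]]$, and $Z$ contains
elements with poles of every order at least two.

Consequently, a linear map $\tau$ to an associative algebra induces a
homomorphism from $\Zhu(V)$ exactly when $\tau(Y(a,z)b)$ is a polynomial in $f$
with value $\tau(a)\tau(b)$ at $f=1$. This property is preserved by tensor
products.

Next we compute $\Zhu(W)$, working modulo $\h^N$ and before completion. This is a
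version of the computation in \cite{FZ}. For $g_1,g_2\in f\C[f]$,
$$
[y_{i(g_1)},y_{j(g_2)}]=\h\big(C_{ij}^k\,y_{k(g_1g_2)}
+\om_{ij}(0)\,g_1(1)g_2(1)\big).
$$
Since $\C((z))=f\C[f]\oplus\C[[z]]$, the PBW theorem identifies $W$ with the
enveloping algebra of these modes. Let $\mathfrak i$ be the ideal spanned by the
modes with $g\in Z$. Then $W/\mathfrak iW={\cal U}$, with $y_{i(g)}$ acting as
$g(1)y_i$.

To see that this quotient is $\Zhu(W)$, we must show that
$a_{(g)}W\subset\mathfrak iW$ for all $a\in W$ and $g\in Z$. This is true for the
vacuum. If it is true for $a$ and $v=T^my_i$, the Borcherds identity gives
$$
(v_{(f)}a)_{(g)}b=\sum_{k\ge0}\frac1{k!}\Big((-1)^kv_{(f^{(k)})}a_{(z^kg)}b
-a_{(f^{(k)}(-z)g)}v_{(z^k)}b\Big).
$$
The first terms lie in $\mathfrak iW$ for $k\ge1$ because $f^{(k)}\in Z$. For
$k=0$ they do so by the hypothesis on $a$, as $\mathfrak i$ is an ideal. The second
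terms do so because $f(-z)=1-f(z)$. The operators $v_{(f)}$ generate $W$ from the
vacuum, so the claim follows by induction.

By reordering as in Section 2, $W^p$ is spanned by the elements
$\h^ky_{i_1(g_1)}\cdots y_{i_l(g_l)}1$ with $g_a\in f\C[f]$ and $2k+l\ge p$. Hence
$\tau:W\to{\cal U}$ respects the filtrations and extends to the completions. It
takes the derivation $X_{i,0}$ to $\h^{-1}[y_i,\cdot\,]$, as one checks on the
generators.

Therefore $(\tau\otimes\tau)\sigma$ takes values in the constant elements of
$\Zhu(V)\hot{\cal U}$. For each $N$ it induces a homomorphism
$$
\Zhu(V_{F[r]}/\h^N)\longrightarrow\big(\Zhu(V)[\h]/\h^N,\,*\big).
$$
Modulo $\h$ this is the identity of $\Zhu(V)$, because the constant term of
$\tau w$ is then $\pi w$. The target is free over $\C[\h]/\h^N$, so the
homomorphism is bijective. q.e.d.
\medskip

Thus the $*$-product retains only $\om(0)$. Every product constructed in
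\cite{DILS} arises in this way. In the example of Section 4, infinitely many
inequivalent UDF's for vertex algebras give the same $*$-product.

\section{Discussion and Conclusion}

The quantization of \cite{DILS} has been extended in two directions. Constant
$r$-matrices of Lie algebras are replaced by arbitrary $r$-matrices of Lie
conformal algebras, and the $*$-product is lifted to a local operator product.
The classification covers all UDF's with a given non-degenerate classical limit.
It includes the case in which $r$ has no local inverse.

The absence of obstructions has a simple source. The auxiliary algebra $W$ has
affine linear brackets, so it exists to all orders. Its $L_+$-action has leading
term $\pa_\al$, so every element of $V$ lifts to an invariant. This gives, for
the brackets (\ref{rb}), a Fedosov-type construction of the kind suggested in
\cite{BN} for symplectic varieties. It also shows that the bracket of
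\cite{Khan} cannot be written in the form (\ref{rb}) with $r$ solving
(\ref{cybe}), for any $L$.

All results are formal in $\h$. We have not classified the UDF's whose classical
limit is degenerate on $L$. In that case the rank of a formal $r$-matrix may
jump, and Lemma 1 no longer applies.

\end{document}
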